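# Proof of the Structural Superfluid–Mott Insulator Transition in Multi-Rods and the Shape of Its Mott Lobe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weakly interacting one-dimensional Bose gas in a Kronig-Penney lattice, at unit filling, passes from superfluid to Mott insulator and back when only the barrier width is varied. The proof treats the continuum Hamiltonian in the thermodynamic limit and uses no effective model. One explicit one-body parameter controls both phases, uniformly in the height and width of the barriers. This gives the Mott lobe analytically as the coupling $\gamma$ tends to zero. With $\Lambda=\ln(1/\gamma)$, the lowest insulating height satisfies $\pi\sqrt{V_0/E_R}=\Lambda+\frac32(\pi^2\Lambda)^{1/3}+\frac13\ln\Lambda+O(1)$. The optimal barrier-to-well ratio diverges as $(\Lambda/\pi)^{2/3}$. We also locate both sides of the lobe and treat the subwavelength limits.

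## I. Introduction

The superfluid (SF) to Mott insulator (MI) transition has been observed in three- and one-dimensional optical lattices [1]. In one dimension, its location has been obtained from the Bose-Hubbard and sine-Gordon approximations [2] and from quantum Monte Carlo calculations [3]. Subwavelength barriers [4] add the shape of the lattice to the available control parameters.

Rodríguez-López, Solís and Boronat [5] studied this possibility with diffusion Monte Carlo. They used a Kronig-Penney, or multi-rod, lattice with barriers of height $V_0$ and width $b$, separated by wells of width $a$. At coupling $\gamma=1$ they found an SF-MI-SF sequence as $b/a$ increases. The lobe has its tip near $V_0=3.4E_R$ and $b/a=1.4$. Their evidence is numerical, concerns one coupling, and identifies the phases through Luttinger-liquid theory.

Rigorous work has concerned other models. Mott phases are known for lattice bosons [6] and lattice fermions [7]. Both phases are known for hard-core lattice bosons in a staggered field in three or more dimensions [8].

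The harder problem in one dimension is superfluidity at commensurate filling, which amounts to roughness of a two-dimensional height function. Fröhlich and Spencer proved roughness for classical models [9]. Later work allows arbitrary tilt for weights analytic in a strip [10], or treats symmetric weights [11]. These theorems do not cover boson worldlines, whose weights are asymmetric and vanish at negative occupation.

In this paper we prove a criterion for each phase that holds for every multi-rod geometry (Theorem 1). From it we deduce the structural transition and the asymptotic shape of its lobe (Theorem 2). To our knowledge, neither a proof of this transition nor these asymptotic laws has been given before.

## II. Model and theory

We set $\hbar^2/2m=1$ and $a+b=1$, so that $E_R=\pi^2$. On a ring of $L$ periods,

$$\hat H=\sum_{i=1}^N\left[-\partial_{z_i}^2+V(z_i)\right]+2\gamma\sum_{i<j}\delta(z_i-z_j).\tag{1}$$

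Here $V=0$ in wells centered at the integers, $V=V_0$ elsewhere, and $0<\gamma\le1$. Unit filling means $N=L$.

The charge gap $\Delta$ is the second difference in $N$ of the ground-state energy at $N=L$. The superfluid fraction $f_s$ is defined by the energy cost $f_sN\vartheta^2/L^2+o(\vartheta^2)$ of a boundary twist $\vartheta$. The letters $c,C$ denote positive absolute constants, which may change between lines. We write $\asymp$ for equality up to such factors.

Let $u>0$ be the periodic one-body ground state, with $\int_0^1u^2=1$, maximum $u_0$ and energy $q^2$. Put $\kappa^2=V_0-q^2$. Then $u=u_0\cos qz$ in the central well and $u\propto\cosh\kappa(\frac12-|z|)$ in the adjacent barriers, with

$$q\tan(qa/2)=\kappa\tanh(\kappa b/2),\qquad qa<\pi.\tag{2}$$

The inverse effective mass is $D=(\int_0^1u^{-2})^{-1}\le1$ [12]. Our control parameter is

$$\Gamma=\frac{\gamma u_0^2}{D}=\gamma R,\qquad R=\frac2q\tan\frac{qa}2+\frac{\sinh\kappa b}{\kappa\cos^2(qa/2)}\ \ge1.\tag{3}$$

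In a deep lattice, $\Gamma$ is comparable to the Bose-Hubbard ratio $U/J$ used in Ref. [2].

### A. Natural coordinates

Let $d=a+\min(b,1/\kappa)$. For every multi-rod lattice and $0\le z\le\frac12$,

$$\int_z^{1/2}u^2\le Cd\,u(z)^2,\quad u_0^2\asymp\frac1d,\quad\int_0^1u^4\ge cu_0^2,\quad q^2a\le\frac Cd.\tag{4}$$

To see this, use $\int_0^x\cosh^n\kappa t\,dt\asymp\min(x,1/\kappa)\cosh^n\kappa x$ for $n=2,4$. Since $u$ decreases on $[0,\frac12]$, this gives the first bound, and hence $u_0^2d\ge c$. Either $\cos(qa/2)\ge\frac12$, or Eq. (2) gives $1/\kappa\le Ca$. In both cases $u_0^2\ge\int u^4\ge cu_0^4d$, which proves the next two bounds. The last follows from $qa<\pi$ and $q^2a\le2\kappa$.

Introduce the coordinate $y=D\int_0^zu^{-2}$ and the measure $dm=u^2dz$. Each *cell* $[j-\frac12,j+\frac12]$ has length one and mass one. Write the wave function as $\phi\prod_iu(z_i)$. Then $H=(\hat H-Nq^2)/D$ is the sum $T+W$ of two quadratic forms:

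- Each particle contributes $\int|\partial_y\phi|^2dy$ to $T$.
- Each pair contributes $2\int g|\phi(y,y)|^2dm$ to $W$, where $g=\gamma u^2/D$.

The remaining variables are integrated against $m$. We write $E(N)$ for the ground-state energy of $H$. By positivity it is also the minimum over unsymmetrized states. A subscript restricts $H,T,W$ or $N$ to a region.

Put $\eta=\int_{-1/2}^{1/2}|y|\,dm=2D\int_0^{1/2}dz\,u(z)^{-2}\int_z^{1/2}u^2$. Equation (4) gives

$$g\le\Gamma,\qquad\int_{\rm cell}g\,dm\ge c\Gamma,\qquad\Gamma\eta\le C\gamma.\tag{5}$$

On an interval $J$ of $\ell$ cells, the Cauchy-Schwarz inequality gives

$$\sup_J|\phi|^2\le\frac2\ell\int_J|\phi|^2dm+2\ell\int_J|\phi'|^2dy.\tag{6}$$

### B. Local energy bounds

Let $J$ consist of at most three cells, one centered at $y_0$. Put $\eta_J=\int_J|y-y_0|\,dm$. Then

$$W_J+\tfrac12T_J\ge c\Gamma\,\frac{N_J(N_J-1)}{1+\Gamma\eta_JN_J}.\tag{7}$$

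Indeed, let $\tilde g$ be the restriction of $g$ to $|y-y_0|\le C\eta_J$. By Eq. (5) and Markov's inequality, $\int\tilde g\,dm\ge c\Gamma$. For two particles,

$$\tfrac13|\phi(y_1,y_2)|^2\le|\phi(y,y)|^2+|y-y_2|\!\int_J\!|\partial_2\phi(y,s)|^2ds+|y-y_1|\!\int_J\!|\partial_1\phi(s,y_2)|^2ds.$$

Integration against $\tilde g(y)\,dm(y)\,dm(y_1)\,dm(y_2)$ gives $c\Gamma\le W+C\Gamma\eta_JT$. Summing over the pairs in $J$ proves Eq. (7).

For large $\Gamma$, choose $\mu=c\Gamma$ so that $W_j+\frac12T_j\ge2\mu(N_j-1)_+$ in every cell $j$. Set

$$e_j=T_j+\mu|N_j-1|,\qquad E_*=\min_N[E(N)-\mu N].$$

Let $Z_j$ count the particles of cell $j$ with $|y-j|\ge\frac14$. That region has mass at most $4\eta$, so Eqs. (5) and (6) give

$$\mu Z_j\le C(N_j+T_j).\tag{8}$$

For small $\Gamma$ we use the healing length $\xi=\lceil\Gamma^{-1/2}\rceil$.

**Lemma 1.** *For large $\Gamma$ and every set $S$ of cells,*

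$$H-\mu N-E_*\ge\tfrac12\sum_{j\in S}e_j-C|S|.\tag{9}$$

*For small $\Gamma$ and $N=L$, there is an absolute $\rho_0>0$ such that*

$$H-E(L)\ge\tfrac12(T_S+\Gamma N_S)-C\Gamma|S|,\tag{10}$$

$$H-E(L)\ge c\Gamma\sum_J(\rho_0|J|-N_J).\tag{11}$$

*In Eq. (10), $S$ is any union of intervals of at least $\xi$ cells. In Eq. (11), the $J$ are disjoint intervals of at least $C\xi$ cells.*

*Proof.* Divide the ring into segments of length $\ell=1$ for Eq. (9), and of length between $\ell=\xi$ and $2\xi$ for Eq. (10). Let $A$ be a union of segments and $\partial A$ the union of their outer neighbors. Take a cutoff $\chi$ that vanishes on $A$ and rises linearly to one within distance $\ell/4$.

Keep each particle with amplitude $\chi$ and discard it with amplitude $\sqrt{1-\chi^2}$. By Eq. (6), the mean energy of the kept particles is at most the expectation of

$$H-H_A+C(T_{\partial A}+N_{\partial A}/\ell^2).$$

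For large $\Gamma$, also insert one particle in each cell of $A$. Its orbital is constant on the middle half of the cell and falls linearly to zero at the ends. It costs at most $C$ and overlaps no other particle. In the resulting state $H-\mu N\ge E_*$. We use $H_j-\mu N_j+\mu\ge e_j/2$, and bound the particles lost from $\partial A$ by Eq. (8).

For small $\Gamma$, adding a particle in the constant orbital shows that $E(n+1)\le E(n)+2\Gamma n/L$. The kept energy is therefore at least $E(L)-2\Gamma N_{A\cup\partial A}$. Equation (7) gives $W_j+\frac12T_j\ge3\Gamma N_j-C\Gamma$.

In both cases, the left side $\mathcal H$ of the desired inequality obeys

$$\mathcal H\ge\tfrac12e(A)-C_0e(\partial A)-\alpha|A|.$$

In the first case $e(A)=\sum_Ae_j$ and $\alpha=C$. In the second, $e(A)=T_A+\Gamma N_A$ and $\alpha=C\Gamma$.

Let $A_0$ be the union of the segments meeting $S$, and let $A_{r+1}=A_r\cup\partial A_r$. Then $|A_r|\le C(r+1)|S|$. Average the last inequality over $r$ with weights $(1-\omega)\omega^r$, where $\omega=C_0/(C_0+\frac12)$. The energy terms telescope to $e(A_0)/2$. This proves Eqs. (9) and (10).

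For Eq. (11), apply Eq. (7) to boxes of two cells, with one box of three if needed. This gives $E(L)\ge c\Gamma L$. Averaging over the deletion of one particle gives $(n+1)E(n)\le nE(n+1)$. Hence $E(L+n)\ge E(L)+c\Gamma n$.

Now add $n_J=\lfloor\epsilon|J|\rfloor$ particles in a tent-shaped orbital on each $J$. The cost is at most

$$C\sum_Jn_J\left(|J|^{-2}+\Gamma\epsilon+\Gamma N_J/|J|\right).$$

Comparing the two bounds, with $\epsilon$ a small constant, proves Eq. (11). ∎

### C. Worldlines

The ground state $\Psi$ is positive and Lipschitz. It defines a stationary reversible diffusion, whose paths are the imaginary-time worldlines. We measure time in units of $1/D$. For symmetric potentials that are piecewise constant in time, the Feynman-Kac formula gives

$$U(t)\le H-E(N)+\alpha(t)\quad\Longrightarrow\quad\mathbb E\,e^{\int U\,dt}\le e^{\int\alpha\,dt}.\tag{12}$$

Let $X_t$ be the total $z$-displacement of the particles in time $t$. We use the winding formula [13] in the form

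$$f_s=\lim_{t\to\infty}\frac{D\,\mathbb EX_t^2}{2Nt}=\inf_{t>0}\frac{D\,\mathbb EX_t^2}{2Nt}.\tag{13}$$

To check it, let $\beta$ be the total drift. Under time reversal $X_t$ is odd and $\int\beta$ is even, so $\mathbb EX_t^2=2Nt/D-\mathbb E(\int_0^t\beta)^2$ [14]. By the spectral theorem, $\mathbb E(\int_0^t\beta)^2/t$ increases with $t$. Its limit gives the second-order perturbation formula for the twist.

For an interval $I$ and a time window, let $F$ count the particles that traverse $I$ from end to end during the window. Put

$$Q=|I|^{-2}\int dt\sum_i1_I(y_i)\frac{dy}{dm}(y_i).$$

**Lemma 2.** *For disjoint space-time rectangles and $0<\theta\le1$,*

$$\mathbb E\,e^{\theta\sum F/4}\le\left(\mathbb E\,e^{96\theta\sum Q}\right)^{1/2}.\tag{14}$$

*Proof.* Let $f$ be smooth and rise by one across $I$, with $|f'|\le2\cdot1_I/|I|$. By reversibility, each increment of $f(y_i)$ is half the difference of a forward and a backward martingale increment [15]. A traversal forces one of these martingales to reach modulus $\frac12$.

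The forward martingales $M$ for different particles and rectangles are orthogonal, and $\sum\langle M\rangle\le8\sum Q$. Stop each at $|M|=\frac12$. By Itô's formula, $\exp\sum(4M^2-12\langle M\rangle)$ is a supermartingale. The same holds backward in time.

Cauchy-Schwarz now gives $\mathbb E\exp\sum(F/2-96Q)\le1$. Jensen's inequality and a second use of Cauchy-Schwarz give Eq. (14). ∎

We say that a family of local events obeys a *Peierls bound* $\delta$ if any $s$ of them, separated by a fixed number of grid steps, occur together with probability at most $\delta^s$. A union of $n$ such families obeys the bound $n\delta^{1/n}$, because at least $s/n$ of the events belong to the same family.

## III. Transition in an arbitrary multi-rod lattice

**Theorem 1.** *There are absolute constants $0<\Gamma_1<\Gamma_2$ such that the following holds for every $V_0$, every $b/a$, every $0<\gamma\le1$ and all sufficiently large $N=L$.*

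*(SF) If $\Gamma\le\Gamma_1$, then $f_s\ge cD\sqrt\Gamma$.*

*(MI) If $\Gamma\ge\Gamma_2$, then $\Delta\ge c\gamma u_0^2$ and $f_s\le e^{-cL}$.*

### A. The Mott insulator

Call a cell *disturbed* if $N_j\ne1$ or $Z_j\ne0$. By Eq. (8), $\mu$ times the indicator of this event is at most $C(e_j+1)$.

Divide space into columns of $B$ to $2B$ cells, and time into layers of duration $\tau$. A *block* consists of two adjacent columns over two consecutive layers. It is *good* if both conditions below hold.

1. The times at which any of its cells is disturbed have total length less than $\tau/2$.
2. At least one strip $[j+\frac14,j+\frac34]$ inside it is traversed by no particle.

Suppose that $E(N)-\mu N-E_*\le1/\tau$. By Eqs. (9) and (12), the probability that $s$ disjoint blocks all violate the first condition is at most

$$e^{-s(c\mu\tau-CB\tau-C)}.$$

By Eq. (6), the integrand of $Q$ for a strip is at most $C(e_j+e_{j+1}+1)$. Lemma 2 with small $\theta$ therefore bounds the corresponding probability for the second condition by

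$$e^{-s(cB-CB\tau-C)}.$$

Choose $B$ and $\mu\tau$ to be large constants. For large $\Gamma$ we have $B\tau\le1$, so bad blocks obey as small a Peierls bound as we wish. Counting paths then shows that long chains of bad blocks, diagonal steps included, are exponentially unlikely.

Lift the particles periodically to the line and number them in increasing order, continuously in time. At an undisturbed time, the particle index minus the cell index is constant across a block. The untraversed strip makes this *offset* the same at all undisturbed times. Nearest-neighbor good blocks share cells at a common undisturbed time, so their offsets agree.

Going once around the ring changes the offset by $N-L$. If $N\ne L$, no circuit of good blocks can therefore surround the ring. By planar duality, a chain of bad blocks must cross every time interval, however long. This contradicts the Peierls bound.

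Thus $E(N)-\mu N-E_*>1/\tau$ for every $N\ne L$. The minimum is attained at $N=L$, and $\Delta\ge2D/\tau\ge c\gamma u_0^2$.

Now take $N=L$. Except with probability $CL(t/\tau)e^{-c_1L}$, no bad chain surrounds the ring before time $t$. A good chain then connects the first and last layers, so their offsets agree. The total displacement between the corresponding undisturbed times is at most $CL^2$.

The process $X$ is half the difference of a forward and a backward Brownian motion, each with variance rate $2L/D$. This bounds the contributions of the end layers and, through the fourth moment, of the exceptional event:

$$\mathbb EX_t^2\le CL^4+\frac{CL\tau}D+\frac{CLt}D\left(\frac{Lt}\tau e^{-c_1L}\right)^{1/2}.$$

Taking $t\asymp\tau e^{c_1L/2}$ in Eq. (13) proves the MI statement.

### B. The superfluid

We isolate a few worldline segments whose conditional law is that of a rough height function.

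**Geometry.** Put $\tau=\xi^2$ and $\ell=B\xi$, with a new large integer $B$. Divide the ring into an even number $n$ of columns, with widths between $5\ell$ and $10\ell$. Removing a length $\ell$ from both ends of a column leaves its *gate*. Removing another $\ell$ from both ends leaves its *core*.

In each layer $[j\tau,(j+1)\tau]$, pair the columns into *bricks*, alternating the pairing between layers. A gate at time $j\tau$ joins one brick below to one above. Bricks and gates thus form the vertices and edges of a diagonal square lattice.

Call a brick *tame* if both conditions below hold.

1. In each of its four gates, at least $\xi$ particles remain from the preceding time slice to the following one.
2. The brick and its four neighbors are each visited by at most $CB\xi$ particles.

Non-tame bricks obey a Peierls bound $e^{-c\xi}$. To prove this, consider three events in windows of duration $\tau$ or $2\tau$:

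- The time-averaged particle number in a core is below $\rho_0\ell/2$.
- The time-averaged number in an interval $J$, with $|J|\ge\ell$, exceeds $C|J|$.
- More than $C_1\xi$ particles traverse a given strip of length $\ell$.

Since $\Gamma\tau\asymp1$, Eqs. (10)–(12) give the Peierls bound for the first two events. For the third, Eq. (6) bounds the integrand of $Q$ by $CB^{-2}(T_I+\Gamma N_I)$. Lemma 2 then gives $\mathbb E\,e^{c\sum F}\le e^{C\xi s}$ for $s$ strips. Hence $C_1$ can be chosen independently of $B$.

A particle that visits a core stays in its gate unless it traverses an adjacent strip. Likewise, each visitor of a brick stays within distance $\ell$ of it or traverses an adjacent strip. Both tameness conditions follow once $\rho_0B/2\ge2C_1+1$. We now fix $B$.

**Bridges.** Let $P_t$ be the one-body heat kernel relative to $m$. Let $P_t^v$ be the kernel killed at the sides of brick $v$.

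**Lemma 3.** *For large $\xi$ and $x,x'$ in the gates of $v$, $P^v_\tau(x,x')\asymp1/\xi$. The corresponding bridge has mean interaction action at most $C/\xi$ with any given path.*

*Proof.* Equation (6) gives $P_t(y,y)\le C/\sqrt t$ for $1\le t\le\tau$. Applied to the resolvent $(T+1/\tau)^{-1}$, it also gives $\int_0^\tau P_t(x,x)\,dt\le C\xi$.

For the lower bound, rescale length and mass by $\xi$, and time by $\xi^2$. On the Dirichlet space with squared norm $\int\phi'^2dy$, let $\mathsf A$ represent the form $\int\phi^2dm$. The distribution functions of $m$ and Lebesgue measure differ by at most $1/\xi$. Integration by parts therefore shows that $\mathsf A$ is within $C/\xi$ in norm of its Lebesgue counterpart.

The rescaled kernel is $\langle G_x,\mathsf A^{-1}e^{-1/\mathsf A}G_{x'}\rangle$, where the Green functions $G_x$ do not depend on $m$. By continuous functional calculus it converges to the positive Brownian kernel, uniformly over all lattices.

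For short times put $\mathsf h=-\partial_z^2+V-q^2$. The last bound in Eq. (4) and the Sobolev inequality on each cell give

$$\|f'\|^2\le2\langle f,\mathsf hf\rangle+Cd^{-2}\|f\|^2.$$

Since $\|f\|_\infty^2\le\|f\|^2+2\|f\|\|f'\|$, it follows that $e^{-s\mathsf h}(z,z)\le C(s^{-1/2}+u_0^2)$. Also $g(y)P_t(y,y)=(\gamma/D)\,e^{-t\mathsf h/D}(z,z)$. Together with the bound for $t\ge1$, this gives $g(y)P_t(y,y)\le C\Gamma/\sqrt t$ for all $t\le\tau$. By Cauchy-Schwarz,

$$\int_0^\tau\sup_yg(y)P_t(x,y)\,dt\le C\Gamma\xi\le C/\xi.$$

For $t\le\tau/2$ the bridge density is at most $CP_t(x,y)$. The other half of the bridge is symmetric. ∎

**Selecting segments.** Consider $n$ consecutive layers. A worldline segment in one layer is *eligible* if it stays in one brick and has both ends in that brick's gates.

Follow each worldline upward. Mark an eligible segment with probability $\frac12$ if the preceding segment is marked, and with probability $p=M_1/\xi$ otherwise.

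Let $K_v(x,x')$ be $P^v_\tau(x,x')$ times the bridge average of $e^{-I}$, where $I$ is the interaction with all unmarked segments. Let $K_v^{\min}$ be its infimum over the gates. Declare a marked segment *special* with probability $K_v^{\min}/K_v(x,x')$. This is a form of Nummelin's splitting [16]. By Lemma 3 and Jensen's inequality, the probability is at least $c$ when the brick has at most $C\xi$ visitors.

A point where two special segments join is *free*. Let $\nu_e$ be the number of free points on edge $e$. Reveal the two end slices and all non-special segments, with their marks. This fixes the remaining ends of the special segments, which we call sources and sinks.

Integrating over the special paths and summing over their matchings gives the conditional weight

$$\prod_e\frac1{\nu_e!}\prod_{\text{free points}}\frac{dm}2\ \prod_vn_v!\,(K_v^{\min})^{n_v}A_v.\tag{15}$$

Here $n_v$ counts the sources and lower free points of $v$. It must equal the number of sinks and upper free points. The factor $A_v\le1$ is the mean Boltzmann factor for the interactions of the special segments with each other and with the other marked segments of $v$. Marked segments in different bricks do not interact.

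**Reduction to heights.** Let $w(\zeta)\propto(1-\zeta^2/\sigma^2)_+^{2500}$ be a probability density, with $\sigma$ the constant fixed in the Appendix. On each edge draw three independent variables from $w$, and reveal

$$o_e=\nu_e+\zeta_e^1+\zeta_e^2+\zeta_e^3.$$

Call a brick *regular* if it has at most $C\xi$ unmarked visitors, at most $M_2$ sources and revealed marked segments together, and $M\le o_e\le M_2$ on all four edges. Regularity depends only on revealed data.

Assign each edge factor in Eq. (15) to the brick above it, normalizing $m$ on the gate to a probability measure. Call the resulting brick factor $\Phi_v$. In a regular brick, Lemma 3 gives $A_v\ge e^{-CM_2^2/\xi}$. Moreover $|\nu_e-o_e|\le3\sigma$, and in this range the logarithm of each factorial has second derivative $O(1/M)$. Hence there is an affine function $\varphi_v$ of the four $\nu_e$ such that

$$\varphi_v\le\ln\Phi_v\le\varphi_v+\epsilon,\qquad\epsilon=C\sigma^2/M+CM_2^2/\xi.$$

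Accept each regular brick independently with probability $e^{\varphi_v}/\Phi_v\ge1-\epsilon$. *Freeze* every other brick, including those in the two end layers, by revealing the free points on its edges. Let $\mathcal F$ denote everything revealed. Given $\mathcal F$, the remaining numbers have exactly the weight

$$\prod_{e\ \text{not frozen}}e^{\theta_e\nu_e}\,(w*w*w)(o_e-\nu_e),\tag{16}$$

subject to conservation at each brick. The coefficients $\theta_e$ are determined by $\mathcal F$.

Away from the end layers, frozen bricks obey an arbitrarily small Peierls bound. We have already bounded non-tameness and rejection, so two causes remain.

*Too few free points.* Given the paths, each $\nu_e$ of a tame brick dominates a binomial variable with $\xi$ trials and success probability $cp$. These variables can be taken independent for separated bricks. Thus $\nu_e<M+3\sigma$ is rare for large $M_1$.

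*Too many marks.* Follow one worldline through a chosen set of bricks, and let $s_i\in\{0,1\}$ be its successive marks there. Given the earlier ones, $s_i=1$ has probability at most $\frac12$, and at most $2p$ if $s_{i-1}=0$ or $i=1$. The expectation of $(1+s_i)e^{(s_1+\dots+s_i)/4}$ therefore grows by at most a factor $1+4p$ per step. For $s$ tame bricks this gives $\mathbb E\,e^{\text{marks}/4}\le e^{CM_1s}$. Thus more than $M_2-3\sigma$ marks are rare for large $M_2$.

We choose $M$, $M_1$, $M_2$ and $\xi$ large, in that order. The last choice fixes $\Gamma_1$.

Two flows allowed in Eq. (16) differ by the gradient of an integer height function $h$ on the faces. We set $h=0$ on the bottom row. On the top row it has a constant value $h_{\rm top}$.

Measure the ends of each special segment from the center of its brick. Each free point then contributes to the total displacement only the distance between two brick centers. Consequently $X_{n\tau}=Lh_{\rm top}$, up to a term fixed by $\mathcal F$.

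Lemma 4 of the Appendix gives $\mathbb E\,\mathrm{Var}(h_{\rm top}\mid\mathcal F)\ge c$. The mean variance of $X_{n\tau}$, given only the end slices, is therefore at least $cL^2$. Successive intervals of duration $n\tau\asymp L\xi$ are independent given their end slices, so these variances add. Equation (13) yields $f_s\ge cD/\xi$. This proves Theorem 1. ∎

## IV. Structural transition

By SF and MI we now mean the two conclusions of Theorem 1. Put $k=\sqrt{V_0}=\pi\sqrt{V_0/E_R}$, $\Lambda=\ln(1/\gamma)$, and

$$k_*=\Lambda+\tfrac32(\pi^2\Lambda)^{1/3}+\tfrac13\ln\Lambda.\tag{17}$$

**Theorem 2.** *The following statements hold for sufficiently small $\gamma$. The asymptotics refer to $\gamma\to0$, taken after the thermodynamic limit.*

*(a) Reentrance. If $k\le k_*-C$, the gas is SF for every $b/a$. If $k\ge k_*+C$, it is SF for small $b/a$, MI on an intermediate interval, and SF again for large $b/a$.*

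*(b) Tip of the lobe. If $k=k_*+O(1)$, every lattice that is not SF has*

$$b/a=(1+o(1))\,(\Lambda/\pi)^{2/3}.\tag{18}$$

*(c) Sides of the lobe. If $k=s\Lambda$ with fixed $s>1$, the gas is MI between, and SF outside, two windows located at*

$$b=\frac{1+o(1)}s,\qquad a=(1+o(1))\,\frac{2\arcsin(1/s)}{\Lambda\sqrt{s^2-1}}.\tag{19}$$

*Proof.* By Theorem 1, the gas is SF if $\ln R\le\Lambda-C$ and MI if $\ln R\ge\Lambda+C$. Equation (2) implies $\tan(qa/2)\le1+k$. We also have

$$\max\left(1,\frac{\sinh\kappa b}\kappa\right)\le R\le\frac{\cosh^2(\kappa b/2)}{\cos^2(qa/2)}.$$

Hence, uniformly in $b$,

$$\ln R=\kappa b+O(\ln(2+k)).\tag{20}$$

For large $k$, the choice $a=(\pi/k)^{2/3}$ gives $\kappa b\ge k-Ck^{1/3}$, because $q<\pi/a$. Conversely, $\kappa b\ge k-Ck^{1/3}$ forces $a\le Ck^{-2/3}$ and $q\le Ck^{2/3}$. Equation (2) then gives $qa=\pi+O(k^{-1/3})$.

It thus suffices to consider $a=x(\pi/k)^{2/3}$, with $x$ in a compact subset of $(0,\infty)$. There $R\asymp e^{\kappa b}\kappa/q^2$ and $\kappa b=k-ka-q^2/2k+O(1)$. Therefore

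$$\ln R=k-(\pi^2k)^{1/3}\left(x+\frac1{2x^2}\right)-\frac13\ln k+O(1).\tag{21}$$

The function $x+1/(2x^2)$ has its unique minimum, $3/2$, at $x=1$. Equating the maximum of Eq. (21) to $\Lambda+O(1)$ gives Eq. (17). Staying within $O(1)$ of that maximum forces $x\to1$, which is Eq. (18).

At fixed $V_0$, $R\to1$ when either $b\to0$ or $a\to0$. Both ends are therefore SF once $\gamma<\Gamma_1$. This proves (a) and (b).

For (c), Eq. (20) reduces the problem to comparing $\kappa b$ with $\Lambda$. We always have $\kappa b\le kb$. When $a$ is bounded away from zero, $\kappa=k-o(1)$. This gives the first window.

When $a$ is of order $1/\Lambda$, put $\kappa=k\sin\psi$. Equation (2) becomes $ka=2\psi/\cos\psi+o(1)$. The condition $\kappa=\Lambda$ means $\sin\psi=1/s$, which gives the second window. The remaining small values of $a$ are covered because $\kappa$ increases with $a$. ∎

For the square lattice, Eq. (3) gives $\ln R=k/2+\ln k+O(1)$. Its transition lies at $k=2\Lambda-2\ln\Lambda+O(1)$. It therefore needs asymptotically four times the height of the optimal multi-rod lattice.

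The two subwavelength limits, $V_0\to\infty$ at fixed strength $\lambda$, differ strongly:

| Limit | Limit of $R$ | Transition |
|---|---|---|
| Thin barriers, $\lambda=V_0b$ | $\lambda/q^2$, with $2q\tan(q/2)=\lambda$ | $\lambda\asymp1/\gamma$ |
| Thin wells, $\lambda=V_0a$ | $\sinh\kappa/\kappa$, with $2\kappa\tanh(\kappa/2)=\lambda$ | $\lambda=2\Lambda+2\ln\Lambda+O(1)$ |

Thin wells bind the particles and suppress tunneling exponentially, while thin barriers suppress it only algebraically. This is why the lobe leans toward $b>a$.

The point $\gamma=1$ of Ref. [5] lies outside the range of Theorem 2. As an illustration only, Eq. (3) at $V_0=3.4E_R$ gives $R\approx3.2$, $3.5$ and $3.3$ for $b/a=1$, $3/2$ and $7/3$. This is consistent with the tip reported there.

## V. Conclusions

We have proved the structural SF-MI-SF transition of a weakly interacting Bose gas in a multi-rod lattice. The two phases are distinguished by the superfluid fraction in the thermodynamic limit, and the insulator has a charge gap. The threshold for $\sqrt{V_0}$ is determined up to a bounded term, and both sides of the lobe to leading order. The optimal ratio $b/a$ depends on the coupling and diverges as the interaction weakens.

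The constants $\Gamma_1$ and $\Gamma_2$ have not been evaluated, so the proof does not certify the numerical boundary at $\gamma=1$. It also leaves open the behavior between them, including the expected Berezinskii-Kosterlitz-Thouless singularity.

## Appendix: Roughness of the height function

**Lemma 4.** *There are absolute constants $\sigma$ and $\delta$ with the following property. If frozen edges away from the ends obey the Peierls bound $\delta$, the height function of Eq. (16) satisfies $\mathbb E\,\mathrm{Var}(h_{\rm top}\mid\mathcal F)\ge c$ for all large $n$.*

We remove the integer constraints scale by scale, an idea due to Fröhlich and Spencer [9]. We use positive measures and real shifts, which allows the weights to have bounded support.

**Setting.** Split every unfrozen edge into three, with real heights at the two new points and one noise variable per part. At each stage below, some edges are *rigid*, meaning that their increments are revealed. The others are *soft*.

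Each rigid cluster is either *integer*, with height known modulo one, or *real*. The two end rows count as integer clusters, and the bottom row stays at zero. Relative to counting and Lebesgue measure, the conditional density is proportional to

$$\pi(\phi)=\prod_{e\ \rm soft}e^{\theta_e\nabla_e\phi}\,w(\zeta_e),\qquad\zeta_e=o_e'-\nabla_e\phi,\tag{A1}$$

where the $o'_e$ are revealed. On every edge that is still soft, $\zeta_e$ will be one of the original, unconditionally independent, noise variables.

**Step 1: an attempt.** Let $\chi$ be constant on clusters, equal to one on a given integer cluster, and zero on the other integer clusters. Let $\mathcal E$ be a connected set of edges containing the support of $\nabla\chi$. Assume that $\mathcal E$ touches that integer cluster and no other.

Draw $t$ uniformly from $[0,1)$ and set $\phi'=\phi+t\chi$. The map $(\phi,t)\mapsto\phi'$ is a measure-preserving bijection onto the configurations in which the cluster has a real height. Declare *success* with probability

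$$\min_{0\le s\le1}\pi(\phi'-s\chi)\big/\pi(\phi).$$

On success, the density of $\phi'$ is the product in Eq. (A1) outside $\mathcal E$, times a function of the increments on $\mathcal E$. Revealing those increments restores the form (A1), and the enlarged cluster is real. On failure, reveal $t$ as well. The form (A1) is again restored, and the enlarged cluster is integer.

Call the attempt *calm* if

$$\sum_{e\ \rm soft}\frac{(\nabla_e\chi)^2}{(\sigma-|\zeta_e|)^2}\le\frac1\sigma.\tag{A2}$$

Write $\pi(\phi+s\chi)/\pi(\phi)=e^{-S(s)}$ and $Y=S'(0)$. Since $|(\ln w)''|\le C(\sigma-|\zeta|)^{-2}$, calmness gives

$$|S(s)-sY|\le Cs^2/\sigma\qquad\text{for }|s|\le\sqrt\sigma/2.\tag{A3}$$

Take $j$ simultaneous attempts on disjoint edge sets, and put $s_0=\lfloor\sqrt\sigma/2\rfloor$. The shifts $\pm s_0\chi$ preserve the integer constraints. Hence the conditional expectation of $\prod e^{-S(\pm s_0)}$ is at most one for every choice of signs. Summing over the signs gives

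$$\mathbb E\prod1_{\rm calm}\,e^{s_0|Y|}\le C^j.$$

A calm attempt fails with probability at most $|Y|+C/\sigma\le C\sigma^{-1/2}e^{s_0|Y|}$. Therefore

$$\mathbb P(\text{all $j$ are calm and fail}\mid\text{revealed data})\le(C/\sqrt\sigma)^j.\tag{A4}$$

After a failure, calmness can be read from the revealed data. Equation (A4) can therefore be iterated over successive attempts.

**Step 2: the first scale.** Make one attempt at every original site that touches no frozen edge and is not on an end row. Take $\chi$ to be its indicator and $\mathcal E$ its four adjacent sub-edges. By Markov's inequality, Eq. (A2) fails with probability at most $C/\sigma$, independently between sites.

Reveal the outer sub-edges at the remaining sites too, and contract all outer sub-edges. We recover the original lattice with density (A1), each soft edge being an untouched middle part. Integer sites now obey a Peierls bound that tends to zero as $\sigma\to\infty$ and $\delta\to0$.

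**Step 3: induction over scales.** Let $r_{i+1}=\lceil r_i^{3/2}\rceil$, with $r_0$ large. At level $i$ fix a maximal $r_i$-separated set of sites, called the net. Write $B(x,r)$ for balls in the graph distance. A net point $x$ is *good* if both conditions below hold.

- (G1) The ball $B(x,3r_i)$ contains no integer site.
- (G2) Every path starting in $B(x,r_i)$ has used at least $\alpha_ir_i$ soft edges when it first reaches distance $r_i$ from its start.

Here $\alpha_0=1$ and $\alpha_{i+1}=\alpha_i(1-Cr_i^{-1/4})$, so that $\alpha_i\ge\frac12$. Consider $j$ net points at distance at least $100r_i$ from each other and from the ends. We claim that

$$\mathbb P(\text{all $j$ are bad})\le r_i^{-20j}.\tag{A5}$$

At level zero, (G1) implies (G2). Step 2 then gives Eq. (A5) if $\sigma$ and $\delta$ are chosen after $r_0$.

Assume Eq. (A5) at level $i$, and write $r=r_i$, $r'=r_{i+1}$. Call a bad point $x$ *isolated* if every bad point in $B(x,20r')$ is at distance less than $100r$ from $x$. Select a maximal $100r$-separated family of isolated points. They are more than $20r'$ apart. They are also more than $10r'$ from the end rows, which are lined with bad points.

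At each selected point with integer sites nearby, make attempts at the radii $\rho=10^3r,10^4r,\dots$, up to $r^{5/4}$. Stop at the first success. At radius $\rho$, first make $B(x,\rho)$ rigid. Then use

$$\chi=(1-4d_s/\rho)_+,\qquad\mathcal E=\text{the edges of }B(x,3\rho),$$

where $d_s$ is the least number of soft edges on a path from $B(x,\rho)$.

The surrounding net points are good. By (G2), $\chi$ vanishes outside $B(x,2\rho)$. By (G1), no other integer cluster is touched. Step 1 therefore applies.

Since $|\nabla\chi|\le4/\rho$, calmness follows from

$$\sum_{e\subset B(x,3\rho)}(1-|\zeta_e|/\sigma)^{-2}\le\sigma\rho^2/16,\tag{A6}$$

with the original noise variables in the sum. The summands are independent and have finite moments of order 1000. By Rosenthal's inequality, Eq. (A6) fails with probability at most $C\rho^{-1000}$.

For a net point $z$ of level $i+1$, consider three events in $B(z,30r')$:

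1. Two bad points of level $i$ are at distance at least $100r$.
2. Equation (A6) fails for some net point and some allowed radius.
3. At some selected point, all attempts are calm and fail.

Suppose none occurs. Then all bad points in $B(z,5r')$ lie within $100r$ of one selected point $x$. Its integer constraint, if any, has been removed, which gives (G1). The nearby bad points and newly rigid edges lie in $B(x,4r^{5/4})$. Apply the old (G2) to a path before its first visit to that ball and after its last. This gives at least $\alpha_i(r'-Cr^{5/4})$ soft edges, which is the new (G2). Hence $z$ is good.

For separated points $z$, the first event obeys the Peierls bound $Cr'^4r^{-40}\le Cr^{-34}$. The second obeys the bound $r^{-990}$ by independence. So does the third, for large $\sigma$, by iterating Eq. (A4) over at least $\frac15\log_{10}r$ attempts.

Among $j$ bad points, either $0.9j$ have the first cause or $0.05j$ share one of the other two. The total probability is therefore at most

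$$3^j\max\{(Cr^{-34})^{0.9j},\ r^{-49j}\}\le r'^{-20j}.$$

This proves Eq. (A5) at the next level. No attempt has changed $h_{\rm top}$.

**Step 4: the top height.** Stop at the first level with $r_i\ge n^{1/5}$. By Eq. (A5), all net points in the middle half of the cylinder are good with probability $1-O(n^{-2})$.

On this event, the distance counted in soft edges defines a function $\chi$ that is zero on the lower third and one on the upper third. It is constant on clusters and satisfies $|\nabla\chi|\le C/n$. The middle third has no integer site, so the shifts $\pm\chi$ are allowed. By Markov's inequality, Eq. (A2) fails with probability at most $C/\sigma$.

We compare the two shifts, as in Pfister's Mermin-Wagner argument [17]. Let $p_j$ be the conditional law of $h_{\rm top}$ and $v$ its variance. The mass outside the integer nearest the mean is at most $4v$. Cauchy-Schwarz and Eq. (A3) give, conditionally on the revealed data,

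$$4\sqrt v\ \ge\ \sum_j\sqrt{p_jp_{j+1}}\ \ge\ \tfrac12\,\mathbb E\left[e^{-S(1)/2}+e^{-S(-1)/2}\right]\ \ge\ e^{-C/\sigma}\,\mathbb P(\text{calm}).$$

Thus $\mathbb Ev\ge c$. Forgetting the additional revealed data can only increase the mean conditional variance. ∎
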